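\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:davis}}
\newtheorem*{thmB}{Theorem \ref{thm:volume}}
\newtheorem*{thmC}{Theorem \ref{thm:cyclic}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rk}}

\title{Trisection genus of hyperbolic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K41; Secondary 57M50, 57R65.}

\begin{document}
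\begin{abstract}
The trisection genus is the $4$-dimensional counterpart of the Heegaard genus.
We prove that the trisection genus of the Davis hyperbolic $4$-manifold is $96$. It was previously known to lie between $96$ and $5621$.
We also prove that the trisection genus of a closed hyperbolic $4$-manifold is comparable to its volume, with universal constants, and we show that the optimal lower constant is $3/4\pi^2$.
\end{abstract}
\maketitle

\section{Introduction}
A \textit{trisection} cuts a closed $4$-manifold into three $4$-dimensional $1$-handlebodies that meet along a common surface (see Definition~\ref{def:trisection}).
Gay and Kirby \cite{GK} proved that trisections always exist, and the least possible genus of the surface is the \textit{trisection genus} $g$.
The manifolds with $g\leq2$ are classified \cite{MZ17}, and $g$ has been computed for the $K3$ surface \cite{ST}, for many other simply connected complex surfaces \cite{LCM}, and for products of surfaces \cite{Wil}.
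No algorithm computes it in general \cite{DKLR}.

Much less is known for hyperbolic $4$-manifolds.
The basic closed example is the \textit{Davis manifold} \cite{Dav}, obtained by identifying opposite facets of a regular $120$-cell.
Chu and Tillmann \cite{CT} showed that its trisection genus is at least $96$.
Using the triangulation methods of \cite{BHRT}, they constructed a trisection of genus $7201$ and reported an improvement to $5621$. They asked whether substantially better bounds can be found for the known examples.
In response to Problem~1.24 of \cite{AIM}, they also showed that $g$ grows linearly with the volume among the finite covers of a fixed closed hyperbolic $4$-manifold. Their upper constant depends on that manifold.

In this paper we close the gap for the Davis manifold and remove this dependence.
Our starting point is a construction of Naoe and Ogawa \cite{NO}.
They read a Kirby diagram off a $2$-skeleton and join the strands passing through each $1$-handle by tunnels.
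The genus of the resulting trisection depends only on the combinatorics of the skeleton, and they lower it by one with a destabilization.
For the Davis manifold, tunnels of this kind give genus $661$.
We show how to discard most of them, by ordering the $1$-handles so that every attaching circle has one minimum and one maximum.
The bookkeeping is in the spirit of discrete Morse theory \cite{For} and of descending links \cite{BB}, and it needs no computer calculation.
Our main result is the following.

\begin{thmA}
The Davis manifold admits a $(96;24,24,24)$-trisection, and its trisection genus is $96$.
\end{thmA}

To our knowledge, this is the first closed hyperbolic $4$-manifold whose trisection genus has been determined.
The proof also gives a perfect Morse function on it (see Remark~\ref{rmk:morse}).

We then compare $g$ with the volume.
The lower bound below follows at once from \cite{CT}, and the upper bound is new.

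\begin{thmB}
There is a constant $C$ such that every closed hyperbolic $4$-manifold $W$ satisfies
\[
\frac{3}{4\pi^2}\Vol(W)<g(W)\leq C\,\Vol(W).
\]
\end{thmB}

We do not attempt to optimize $C$.
The lower constant is optimal (Corollary~\ref{cor:sharp}), as we see by applying the next theorem to an example of Battista and Martelli \cite{BM}.

\begin{thmC}
Suppose that a closed $4$-manifold $W$ has a circle-valued Morse function with connected fibers whose critical points all have index $2$. Let $W_n$ be the associated $n$-fold cyclic cover. Then $g(W_n)-\chi(W_n)$ is bounded independently of $n$.
\end{thmC}

\section{Preliminaries}
\subsection{Conventions and notation}
\begin{itemize}
\item Manifolds are connected and oriented, and we pass freely between the smooth and PL categories.
\item $\Nbd(X)$ is a regular neighborhood of $X$. The \textit{exterior} of $X$ is the complement of $\Int\Nbd(X)$.
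\item A \textit{$1$-handlebody of genus $k$} is a boundary connected sum of $k$ copies of $S^1\times B^3$. The word \textit{handlebody} alone refers to dimension $3$.
\end{itemize}

\subsection{Trisections}
\begin{definition}\label{def:trisection}
A \textit{$(g;k_1,k_2,k_3)$-trisection} of a closed $4$-manifold is a decomposition into three $1$-handlebodies of genera $k_1,k_2,k_3$, such that any two meet in a handlebody of genus $g$ and all three meet in a closed surface of genus $g$.
\end{definition}

If $W$ has such a trisection, then $\chi(W)=2+g-k_1-k_2-k_3$, and the fundamental group of each piece surjects onto $\pi_1(W)$. This gives the bound of Chu and Tillmann \cite{CT}:
\begin{equation}\label{eq:lower}
g(W)\geq\chi(W)-2+3\rk\pi_1(W).
\end{equation}

\subsection{From handle decompositions to trisections}
Let $L$ be a non-empty link in a closed $3$-manifold.
An \textit{unknotting tunnel} for $L$ is a family $\tau$ of disjoint arcs with endpoints on $L$ such that $L\cup\tau$ is connected and its exterior is a handlebody.
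If $\tau$ has $t$ arcs, this handlebody has genus $t+1$.
Conversely, suppose that $L$ lies in a connected graph whose exterior is a handlebody of genus $t+1$. Sliding edges then produces an unknotting tunnel with $t$ arcs.

\begin{proposition}[\cite{GK,MZ18}; see also {\cite[Section 2.6]{NO}}]\label{prop:tunnel}
Let $W$ be obtained from a $1$-handlebody $Z$ of genus $k$ by attaching $2$-handles along a framed link $L$ with $\ell\geq1$ components and then gluing on a $1$-handlebody of genus $k'$.
If $L\subset\partial Z$ has an unknotting tunnel with $t$ arcs, then $W$ has a $(t+1;\,k,\,t+1-\ell,\,k')$-trisection.
\end{proposition}

\subsection{The $600$-cell and the Davis manifold}
Let $K$ be the boundary complex of the regular $600$-cell inscribed in the unit sphere of $\R^4$, and let $\Phi$ be its set of $120$ vertices.
We recall some facts from \cite{Cox}.
The set $\Phi$ is the root system $H_4$. The reflections preserving $K$ are exactly the reflections $s_a$ in the hyperplanes $a^\perp$ for $a\in\Phi$, and they are all conjugate.
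Two vertices are adjacent when their inner product is $\cos(\pi/5)$.
The link of $a$ is an icosahedron, whose antipodal map is
\[
b\longmapsto b^*=2\cos(\pi/5)\,a-b=-s_a(b).
\]
The vertices $b^*,a,b$ are consecutive on a great decagon of $K$.

We call a pair $[a]=\{a,-a\}$ a \textit{point}. We call the five points of a great decagon, in their cyclic order, a \textit{line}.
There are $60$ points and $72$ lines.

Let $P$ be the regular hyperbolic $120$-cell dual to $K$ with dihedral angles $2\pi/5$, and let $F_a$ be its facet dual to $a$.
The \textit{Davis manifold} $M$ is obtained by gluing $F_a$ to $F_{-a}$ by $s_a$ for every $a$.

\begin{theorem}[\cite{Dav,RT}]\label{thm:RT}
The space $M$ is a closed orientable hyperbolic $4$-manifold. The faces of $P$ give it $1$, $60$, $144$, $60$ and $1$ cells of dimensions $0,\dots,4$.
Moreover $\chi(M)=26$, $H_1(M)\cong\Z^{24}$ and $H_2(M)\cong\Z^{72}$.
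\end{theorem}

\section{Free edges and unknotting tunnels}
In this section we give two ways of finding unknotting tunnels with few arcs.

Let $N$ be a closed $3$-manifold with a regular PL cell decomposition, and let $L$ be a non-empty link in its $1$-skeleton.
Starting from $L$, we \textit{build} the $1$-skeleton one edge at a time, using three moves.
\begin{enumerate}
\item[(M1)] Add an edge with exactly one endpoint already built.
\item[(M2)] Add the only missing edge of the boundary of a $2$-cell.
\item[(M3)] Add an edge with both endpoints already built.
\end{enumerate}
The first two moves are \textit{free}. The \textit{cost} is the number of moves (M3).

\begin{lemma}\label{lem:build}
If the $1$-skeleton can be built at cost $t$, then $L$ has an unknotting tunnel with $t$ arcs.
\end{lemma}
\begin{proof}
At each move (M2), add the $2$-cell as well.
A free move is then an elementary expansion, so it does not change the regular neighborhood up to isotopy. A move (M3) attaches a $1$-handle.
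The final complex $Q$ is connected, and $\Nbd(Q)$ is $\Nbd(L)$ with $t$ $1$-handles attached.
Since $Q$ contains the $1$-skeleton, its exterior is a regular neighborhood of the graph dual to the $3$-cells and the unused $2$-cells.
This exterior has connected boundary, so it is a handlebody.
\end{proof}

\begin{lemma}\label{lem:sphere}
Consider a regular cell decomposition of $S^2$ in which some $2$-cells, called holes, may not be used in \textup{(M2)}.
Let $G$ be a subgraph of the $1$-skeleton with $m\geq1$ components, containing the boundaries of all the holes with at most one exception.
Then the $1$-skeleton can be built from $G$ at cost $m-1$.
\end{lemma}
\begin{proof}
Reach all the vertices by moves (M1), and then connect the graph by $m-1$ moves (M3).
The missing edges are now dual to a forest, because a dual cycle would separate the vertices.
If this forest has an edge, it has two leaves, and one of them is not the exceptional hole.
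That leaf is not any other hole either, so (M2) applies to it. Repeat this until no edge is missing.
\end{proof}

The second method will be used only in Subsection~\ref{subsec:examples}. We regard a circle as a bouquet with one petal.

\begin{lemma}\label{lem:layers}
Let $N=H_0\cup(F\times[0,1])\cup H_1$ be a Heegaard splitting of genus $h$.
Suppose that some bouquets, with $e$ petals in total, lie in distinct levels $F\times\{t\}$.
After a small isotopy, they lie in a connected graph whose exterior is a handlebody of genus $h+e$.
\end{lemma}
\begin{proof}
Join the vertex of each bouquet to $H_0$ by a vertical arc. By general position these arcs miss the other bouquets.
Extend the arcs to a spine of $H_0$.
Now sweep the exterior of the resulting graph downwards from $H_1$.
At the level of a bouquet, the slice misses a neighborhood of the whole bouquet. Just below that level, it misses only a neighborhood of the vertex.
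So the slice regains one band for each petal, attached along its two long sides.
Hence the exterior is $H_1$ with $e$ $1$-handles attached.
\end{proof}

\section{A Kirby diagram and a trisection of the Davis manifold}
We first describe a Kirby diagram of $M$ and order its $1$-handles. We then use the order twice, to cancel handles and to choose tunnels.

\subsection{From the $120$-cell to a Kirby diagram}
Consider the handle decomposition of $M$ dual to the cells in Theorem~\ref{thm:RT}.
It has one $0$-handle, and its $1$-handles are indexed by the points.
Let $Y$ be the boundary of the union of these handles.
To obtain $Y$, truncate $K$ at every vertex and glue the icosahedral sphere at $a$ to the one at $-a$ by $s_a$.
The resulting sphere $S_{[a]}$ is the belt sphere of a $1$-handle.
The truncated edges of $K$ form the attaching link $L$ of the $2$-handles.
The truncated triangles, together with parallel copies of the cores of the $2$-handles, form the attaching spheres of the $3$-handles.

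The following incidences are essentially contained in \cite{RT}; see also \cite{LM}.

\begin{lemma}\label{lem:incidence}
\begin{enumerate}
\item Each line $\lambda$ carries two components of $L$. Each of them crosses the five spheres $S_x$ with $x\in\lambda$ once, in cyclic order, and meets no other $S_x$. The two components meet such a sphere in antipodal vertices.
\item The points orthogonal to $\lambda$ form a line $\lambda^\perp$. The $3$-handles can be indexed by the points in such a way that, in the upside-down decomposition, a $2$-handle carried by $\lambda$ runs once over each $1$-handle indexed by a point of $\lambda^\perp$, and over no other.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v_i$ ($i\in\Z/10$) be the vertices of a great decagon, and put $e_i=v_iv_{i+1}$.
The reflection $s_{v_{i+1}}$ takes $e_i$ to $e_{i+6}$.
So the strand running along $e_i$ from $[v_i]$ to $[v_{i+1}]$ continues along $e_{i+6}$ to $[v_{i+2}]$.
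The even edges therefore form one component, and the odd edges form another.

(2) The $3$-handles are the classes of edges of $P$, that is, the classes of triangles of $K$.
Reflection in the hyperplane spanned by a triangle is a symmetry of $K$, so this hyperplane is $r^\perp$ for a unique point $[r]$.
If $a$ is a vertex of the triangle, then $s_a$ preserves the hyperplane. Thus $[r]$ depends only on the class.
All $60$ points occur, by symmetry. As there are $60$ classes, we obtain a bijection.

The five edges of the ridge dual to $e_i$ are dual to the five triangles containing $e_i$.
These span five distinct hyperplanes, which are permuted by the rotation of order $5$ about the plane of $\lambda$.
Their unit normals form a regular decagon in the orthogonal plane, and this gives $\lambda^\perp$.
\end{proof}

\subsection{An order on the $1$-handles}
We use the classical coordinates for the binary icosahedral group \cite{Kle}, up to the sign of the second coordinate.
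Put $\omega=e^{\pi i/10}$, $\rho=\sqrt{(5+\sqrt5)/10}$ and $\sigma=\sqrt{(5-\sqrt5)/10}$.
With indices in $\Z/20$, the vertices of $K$ in $\mathbb{C}^2$ are
\begin{align*}
A_p&=(\omega^p,0) && (p\text{ even}),\\
B_{p,q}&=(\rho\omega^p,\sigma\omega^q) && (p,q\text{ odd},\ p\equiv q \bmod 4),\\
C_{p,q}&=(\sigma\omega^p,\rho\omega^q) && (p,q\text{ odd},\ p\not\equiv q\bmod 4),\\
D_q&=(0,\omega^q) && (q\text{ even}).
\end{align*}
Negation adds $10$ to all the indices.
Each of the numbers $\rho\cos(\pi/10)$, $\rho^2+\sigma^2\cos(2\pi/5)$ and $\rho\sigma(1+\cos(\pi/5))$ equals $\cos(\pi/5)$. Hence the neighbors are as follows, with independent signs.
\[
\begin{array}{c|l}
A_p & A_{p\pm2},\quad \text{the ten vertices } B_{p\pm1,q}\\
B_{p,q} & A_{p\pm1},\quad B_{p\pm2,q\pm2},\quad B_{p,q\pm4},\quad C_{p\pm2,q},\quad C_{p,q\pm2}\\
C_{p,q} & D_{q\pm1},\quad C_{p\pm2,q\pm2},\quad C_{p\pm4,q},\quad B_{p\pm2,q},\quad B_{p,q\pm2}\\
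D_q & D_{q\pm2},\quad \text{the ten vertices } C_{p,q\pm1}
\end{array}
\]
Identify the $25$ points of type $B$, and also the $25$ points of type $C$, with $(\Z/5)^2$ by
\[
[B_{p,q}]\mapsto(i,j)=\Big(\frac{p-q}{4},\frac{p+q-2}{4}\Big),\qquad
[C_{p,q}]\mapsto(i,j)=\Big(\frac{p-q-2}{4},\frac{p+q}{4}\Big).
\]
Adding $(2,-2)$ to $(p,q)$ increases $i$ by one, and adding $(2,2)$ increases $j$ by one.
Applying the formula for $b^*$ repeatedly, we find the $72$ lines:
\begin{enumerate}
\item[(I)] the line $\lambda_A$ of points of type $A$, and the line $\lambda_D=\lambda_A^\perp$ of points of type $D$;
\item[(II)] the rows and columns of the two $5\times5$ grids, $20$ lines in all;
\item[(III)] the $25$ lines $([A_p],[B_{p+1,q}],[C_{p+3,q}],[C_{p+7,q}],[B_{p+9,q}])$;
\item[(IV)] the $25$ lines $([D_q],[C_{p,q+1}],[B_{p,q+3}],[B_{p,q+7}],[C_{p,q+9}])$.
\end{enumerate}
A point $(i,j)$ of type $C$ lies on two lines (III). Its \textit{partners} of type $C$ on these lines are $(i+1,j+1)$ and $(i-1,j-1)$.
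A point $(i,j)$ of type $B$ lies on two lines (IV), with partners $(i+1,j-1)$ and $(i-1,j+1)$.

We order the points by
\[
[A_0]<[A_2]<\dots<[A_8]<(\text{type }B)<(\text{type }C)<[D_0]<[D_2]<\dots<[D_8],
\]
where each grid is ordered lexicographically, with $i,j\in\{0,\dots,4\}$.
A point is a \textit{bottom} if it is the least point of some line, and a \textit{top} if it is the greatest point of some line.

\begin{lemma}\label{lem:order}
Along its cyclic order, each line has exactly one local minimum and one local maximum.
There are $36$ bottoms and $36$ tops, distributed as follows.
\[
\begin{array}{c|cccc}
\textup{type} & A & B & C & D\\ \hline
\textup{points} & 5 & 25 & 25 & 5\\
\textup{bottoms} & 5 & 21 & 9 & 1\\
\textup{tops} & 1 & 9 & 21 & 5
\end{array}
\]
\end{lemma}
\begin{proof}
The first assertion is immediate from (I)--(IV).

Every point of type $A$ is least on a line (III).
A point of type $B$ is least on a row or column exactly when $i=0$ or $j=0$. It is least on a line (IV) exactly when it has a greater partner, that is, when $i\leq3$. This gives $21$ points.
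A point of type $C$ can be least only on a row or column, which gives $9$ points.
The only bottom of type $D$ is $[D_0]$.

In the same way, the tops are $[A_8]$, the points of type $B$ with $i=4$ or $j=4$, the points of type $C$ with $i\geq1$ or $j=4$, and all points of type $D$.
\end{proof}

For $a\in\Phi$, let $\Lambda=\Lambda(a)$ be the set of neighbors $b$ of $a$ with $[b]<[a]$.
Let $\Lambda^*$ be its antipodal image in the link of $a$, and put $\Delta=\Lambda\setminus\Lambda^*$.
A set of vertices of the link is \textit{connected} if it spans a non-empty connected subgraph.

\begin{lemma}\label{lem:links}
Suppose that $a$ is not of type $A$. Then $\Lambda$ is connected.
If $\Delta\neq\emptyset$, then $\Delta$ is connected, and every vertex of $\Lambda\cap\Lambda^*$ has a neighbor in $\Delta\cup\Delta^*$.
\end{lemma}
\begin{proof}
If $a=D_q$, the link consists of the two poles $D_{q\pm2}$ and a pentagonal antiprism of type $C$.
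The set $\Lambda$ is the antiprism together with some of the poles. So $\Delta$ is empty or a single pole, and the claims follow.

If $a=B_{p,q}$, let $e$ be the edge $\{A_{p\pm1}\}$. Then $e^*=\{C_{p\pm2,q}\}$ misses $\Lambda$, so $e\subset\Delta$.
The other vertices of $\Lambda$ are of type $B$, and each has a neighbor in $e$. Thus $\Lambda$ and $\Delta$ are connected.

If $a=C_{p,q}$, let $e$ be the edge $\{B_{p,q\pm2}\}$. Then $e^*=\{D_{q\pm1}\}$ misses $\Lambda$, so again $e\subset\Delta$.
The vertices $B_{p\pm2,q}$ and $C_{p\pm2,q\pm2}$ have neighbors in $e$.
The only other possible members of $\Lambda$ are $C_{p+4,q}$ and $C_{p-4,q}$.
Each of these is adjacent to one of the two vertices $B_{p\pm2,q}\in\Lambda$ and antipodal to the other. In particular neither lies in $\Delta$.
Thus $\Lambda$ and $\Delta$ are connected.

In the last two cases, the final claim holds because every vertex of an icosahedron has a neighbor in $e\cup e^*$.
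\end{proof}

\subsection{Cancelling handles}
For each bottom $x$, choose a line $\lambda_1(x)$ whose least point is $x$. Take it of kind (III) if $x$ is of type $A$.
For each top $y$, choose a line $\lambda_3(y)$ whose greatest point is $y$. Take it of kind (IV) if $y$ is of type $D$.
On every line, name the two components of $L$ \textit{first} and \textit{second} arbitrarily. Define
\begin{itemize}
\item $L_1$ to be the $36$ first components on the lines $\lambda_1(x)$,
\item $L_3$ to be the $36$ second components on the lines $\lambda_3(y)^\perp$, and
\item $L_2$ to be the remaining $72$ components.
\end{itemize}
These choices have two properties that we use below:
\begin{enumerate}
\item[(a)] no line has both of its components in $L_3$;
\item[(b)] both components on $\lambda_A$ belong to $L_2$.
\end{enumerate}
Let $Z$ be the union of the $0$-handle, the $1$-handles and the $2$-handles along $L_1$.
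Let $Z'$ be the union of the $4$-handle, the $3$-handles and the $2$-handles along $L_3$.

\begin{lemma}\label{lem:cancel}
Both $Z$ and $Z'$ are $1$-handlebodies of genus $24$.
\end{lemma}
\begin{proof}
Let $x$ be the least bottom. Among the lines $\lambda_1(\cdot)$, only $\lambda_1(x)$ contains $x$.
By Lemma~\ref{lem:incidence}(1), $L_1$ meets $S_x$ exactly once.
So this $1$-handle cancels a $2$-handle without disturbing the rest of $L_1$.
Continuing through the bottoms in increasing order, we cancel $36$ of the $60$ $1$-handles against all of $L_1$.
For $Z'$, use Lemma~\ref{lem:incidence}(2) and go through the tops in decreasing order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:davis}}
The manifold $N=\partial Z$ is obtained from $Y$ by surgery along $L_1$. We give it a regular cell decomposition.

Remove from $Y$ a thin open tubular neighborhood of each component of $L_1$.
The cells of $Y$ cut each boundary torus into $25$ rectangles, along five meridians and five longitudes.
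The meridians lie on the spheres $S_x$.
The longitudes lie on the attaching spheres of $3$-handles, so they are framing curves.
Fill each torus with a solid torus, subdivided by five disks bounded by these longitudes.

An edge of $N$ is \textit{short} if it lies on a sphere $S_x$, and \textit{long} otherwise.
Each triangle of $K$ gives a hexagonal $2$-cell with three short and three long edges.
Each of the twelve vertices of the icosahedron $S_x$ gives a \textit{node}.
The node of a component of $L_2\cup L_3$ is a vertex. The node of a component of $L_1$ is a meridian, which bounds a hole in $S_x$.
Adjacent nodes are joined by one short edge.

\begin{proposition}\label{prop:95}
The link $L_2\subset N$ has an unknotting tunnel with $95$ arcs.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:build}, with one stage for each point, in increasing order.
At the beginning of stage $x$, the graph built so far will consist of exactly the following:
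\begin{itemize}
\item the link $L_2$;
\item all edges on the spheres $S_y$ with $y<x$;
\item the long edges of $L_3$ joining two such spheres;
\item all edges on the tori belonging to the lines $\lambda_1(y)$ with $y<x$.
\end{itemize}

Choose a representative $a$ of $x$, and name the nodes of $S_x$ by the neighbors of $a$.
The sphere $S_x$ has an $a$-side and a $(-a)$-side.
At the node $b$, the link $L$ leaves on the $a$-side towards $S_{[b]}$, and on the $(-a)$-side towards $S_{[b^*]}$.
So it goes to an earlier sphere on the $a$-side when $b\in\Lambda$, and on the $(-a)$-side when $b\in\Lambda^*$.
Replacing $a$ by $-a$ interchanges the two sets of nodes $\Lambda$ and $\Lambda^*$.

By Lemma~\ref{lem:order}, a node lies in $\Lambda\cap\Lambda^*$ exactly when $x$ is the greatest point of its line. It lies outside $\Lambda\cup\Lambda^*$ exactly when $x$ is the least point of its line.
No node of $L_3$ on $S_x$ has been built yet.
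All other nodes have been built, together with their long edges on both sides, with at most one exception.
The \textit{exceptional node} occurs when $x$ is a bottom, and it belongs to the component of $L_1$ on $\lambda_1(x)$.
Let $O$ be the set of nodes of $L_3$ in $\Lambda\cap\Lambda^*$.

\smallskip\noindent\textit{Step 1.}
By (M1), add the long edge on the $a$-side at each node of $L_3$ in $\Lambda$, and the long edge on the $(-a)$-side at each node of $L_3$ in $\Lambda^*\setminus\Lambda$.

Let $b,b'\in\Lambda$ be adjacent.
In the hexagon of the triangle $abb'$, the long edges along $ab$ and $ab'$ are now built.
Its three edges not meeting $S_x$ were built before this stage, because $[b],[b']<x$.
So we can add the short edge joining the nodes $b$ and $b'$ by (M2).
In the same way, the hexagons on the $(-a)$-side give all the short edges joining two nodes of $\Lambda^*\setminus O$.

Let $n(x)$ be the number of components of the graph on $S_x$ formed by the nodes in $\Lambda\cup\Lambda^*$ and these short edges.

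\smallskip\noindent\textit{Step 2.}
Let $m(x)$ be the number of components of $L_2$ whose line has least point $x$.
Their nodes are the only built nodes outside $\Lambda\cup\Lambda^*$.
Hence the graph built on $S_x$ has $n(x)+m(x)$ components. This number is positive, by (b) for $x=[A_0]$ and because $\Lambda\neq\emptyset$ otherwise.
By Lemma~\ref{lem:sphere}, we can build all the edges of $S_x$ at cost $n(x)+m(x)-1$.

\smallskip\noindent\textit{Step 3.}
Suppose that $O\neq\emptyset$.
By (b), $x$ is not of type $A$, so $\Lambda^*$ is connected.
By (a), the antipode of a node of $O$ lies in $\Lambda^*\setminus O$.
We can therefore list the nodes of $O$ so that each is adjacent to a node of $\Lambda^*\setminus O$ or to an earlier node of $O$.
In this order, the hexagons on the $(-a)$-side give their missing long edges by (M2).

\smallskip\noindent\textit{Step 4.}
If there is an exceptional node, Step 2 has built one meridian of its torus, and nothing else on this torus is built.
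Go around the torus. To reach each of the next four meridians, add five long edges by (M1), and then add the five short edges by (M2), using the rectangles.
Add the last five long edges by (M2), using the five disks in the solid torus.

\smallskip
This completes stage $x$, and only Step 2 has a cost. It remains to compute $n(x)$.

For $x=[A_0]$ we have $\Lambda=\emptyset$, so $n(x)=0$.
For the other four points of type $A$, the set $\Lambda\cup\Lambda^*$ consists of two antipodal nodes, so $n(x)=2$.

Now suppose that $x$ is not of type $A$.
If $x$ is not a top, then $\Lambda$ and $\Lambda^*$ are disjoint and connected, so $n(x)=2$.
By Lemma~\ref{lem:order} there are $16+4=20$ such points.

If $x$ is a top, we claim that $n(x)=1$ for a suitable choice of $a$.
This is clear if $\Delta=\emptyset$, since then $\Lambda=\Lambda^*$.
Otherwise, by (a), there is a node $b\in(\Lambda\cap\Lambda^*)\setminus O$.
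By Lemma~\ref{lem:links} it has a neighbor in $\Delta\cup\Delta^*$. After replacing $a$ by $-a$ if necessary, this neighbor lies in $\Delta^*$.
Then $\Lambda$ and $\Delta^*\cup\{b\}$ are connected sets that meet and cover $\Lambda\cup\Lambda^*$. The second is contained in $\Lambda^*\setminus O$, so Step 1 builds all the short edges within each of them. This proves the claim.

Since $\sum_x m(x)=72$, the total cost is
\[
\sum_x m(x)+\sum_x\big(n(x)-1\big)=72+(-1+4+20)=95.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:davis}
The Davis manifold admits a $(96;24,24,24)$-trisection, and its trisection genus is $96$.
\end{theorem}
\begin{proof}
The manifold $M$ is the union of $Z$, the $72$ $2$-handles along $L_2$, and $Z'$.
Lemma~\ref{lem:cancel} and Propositions~\ref{prop:95} and \ref{prop:tunnel} give a $(96;24,96-72,24)$-trisection.
On the other hand, \eqref{eq:lower} and Theorem~\ref{thm:RT} give $g(M)\geq26-2+3\cdot24=96$.
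\end{proof}

\begin{remark}\label{rmk:morse}
Lemma~\ref{lem:cancel} gives a handle decomposition of $M$ with $1,24,72,24,1$ handles of indices $0,\dots,4$. These are the Betti numbers of $M$.
Thus $M$ has a perfect Morse function, and $\pi_1(M)$ has rank $24$.
\end{remark}

\section{Trisection genus and volume}
\subsection{Proof of Theorem~\ref{thm:volume}}
Our argument is modelled on the J{\o}rgensen--Thurston theorem in dimension $3$ (see \cite{KR}).
In dimension $4$ the thin part is a union of copies of $S^1\times B^3$. These can be absorbed into the $3$- and $4$-handles, however they are glued.

\begin{lemma}\label{lem:triangulation}
Let $W$ be a closed $4$-manifold whose fundamental group is not free. Let $U\subset W$ be a disjoint union of copies of $S^1\times B^3$, possibly empty.
If $W\setminus\Int U$ has a triangulation with $n$ $4$-simplices, then $g(W)\leq25n+1$.
\end{lemma}
\begin{proof}
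The interior simplices give a dual handle decomposition of $W\setminus\Int U$. Each component of $U$ adds a $3$-handle and a $4$-handle.
The $0$- and $1$-handles form a $1$-handlebody $Z$, and the $3$- and $4$-handles form another.

The manifold $\partial Z$ is made of $n$ copies of the boundary of a $4$-simplex. These are truncated at the vertices dual to interior tetrahedra and glued along at most $5n/2$ tetrahedral spheres.
This cell decomposition has at most $10n+6\cdot5n/2=25n$ edges.
Its $1$-skeleton contains the attaching link of the $2$-handles, which is non-empty because $\pi_1(W)$ is not free.
Apply Lemma~\ref{lem:build} and Proposition~\ref{prop:tunnel}.
\end{proof}

\begin{lemma}\label{lem:thick}
There is a constant $C_0$ such that every closed hyperbolic $4$-manifold $W$ contains a set $U$ as in Lemma~\ref{lem:triangulation} with $n\leq C_0\Vol(W)$.
\end{lemma}
\begin{proof}
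Write $W=\HH^4/\Gamma$. Let $N_r(X)$ be the open $r$-neighborhood of $X$, and let $v(r)$ be the volume of a ball of radius $r$.
Let $T_\delta$ be the set of points moved less than $\delta$ by some non-trivial element of $\Gamma$.
By the Margulis lemma \cite{BP}, there is a universal $\mu>0$ with the following property.
For $\delta\leq\mu$, each component of $T_\delta$ is the union of the sets $\{x\mid d(x,\gamma x)<\delta\}$, where $\gamma$ runs over the non-trivial elements of a maximal cyclic subgroup. This subgroup is the stabilizer of the component.
These sets are convex, and they contain the axis whenever they are non-empty.

\smallskip\noindent\textit{Step 1: convex hulls.}
We use a pigeonhole argument in the style of \cite{BGLM}.
Fix an integer $m>v(11+\mu)/v(\mu/2)$, and put $\varepsilon=\min\{\mu,1/m\}$ and $\eta=\varepsilon/10$.
Suppose that $d(x,\gamma x)<\varepsilon$ and $d(x,y)\leq10$.
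The points $\gamma^jy$ for $0\leq j\leq m$ lie within distance $11$ of $x$, so two of them are less than $\mu$ apart.
Thus, for each component $T$ of $T_\varepsilon$, the set $N_{10}(T)$ lies in a component of $T_\mu$. Different components $T$ lie in different components of $T_\mu$.

The set $T$ is star-shaped about a point of its axis, and hyperbolic triangles are $1$-thin. So every segment with endpoints in $T$ lies in $N_1(T)$.
By induction and convexity of the distance function, every $j$-simplex with vertices in $T$ lies in $N_j(T)$.
By Carath\'eodory's theorem, the closed convex hull $J$ of $T$ lies within distance $4$ of $T$.

\smallskip\noindent\textit{Step 2: polyhedral tubes.}
The hypersurfaces $\partial N_1(J)$ miss $T_\varepsilon$. Choose a maximal $\Gamma$-invariant $\eta$-separated subset $\mathcal Y$ of their union.
For $y\in\mathcal Y\cap\partial N_1(J)$, let $\bar y$ be the nearest point of $J$, and let $\Pi_y$ be the hyperplane bisecting $y$ and $\bar y$.
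Let $Q_J$ be the intersection, over all such $y$, of the closed half-spaces bounded by $\Pi_y$ that contain $\bar y$.

The set $J$ lies behind the hyperplane through $\bar y$ orthogonal to $[y,\bar y]$.
So a point of $\Pi_y$ at distance $t$ from the midpoint of $[y,\bar y]$ has distance at least $u$ from $J$, where $\sinh u=\sinh(1/2)\cosh t$.
It follows that
\[
N_{1/2}(J)\subset Q_J\qquad\text{and}\qquad\Pi_y\cap N_1(J)\subset N_2(y).
\]
Every $x\in\partial N_1(J)$ is within $\eta$ of some $y$. Then $d(x,y)<1\leq d(x,\bar y)$, so $x\notin Q_J$.
By convexity, $Q_J\subset N_1(J)$.

Thus $Q_J$ is a locally finite convex polyhedron. It lies in a component of $T_\mu$, is invariant under the stabilizer of that component, and contains the axis in its interior.
Each ray leaving the axis orthogonally crosses $\partial Q_J$ once, transversely.
Hence the polyhedra $Q_J$ project to disjoint copies of $S^1\times B^3$ in $W$. Let $U$ be their union.

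\smallskip\noindent\textit{Step 3: a triangulation.}
Choose a maximal $\Gamma$-invariant $\eta$-separated subset of $\HH^4\setminus T_\varepsilon$. It has at most $\Vol(W)/v(\eta/2)$ orbits.
Call one of its Voronoi cells \textit{relevant} if it contains a point outside the interiors of all the $Q_J$.
Such a point is at distance at least $1/2$ from $T_\varepsilon$, so the ball of radius $2\eta$ about the center of the cell misses $T_\varepsilon$.
By maximality and convexity, the cell lies within distance $\eta$ of its center.
It is therefore a convex polytope that embeds in $W$ and has a universally bounded number of faces.

Let $F$ be a face of a relevant cell, possibly the cell itself.
Cut the relative interior of $F$ by all the hyperplanes $\Pi_y$ for which $y$ is within distance $2$ of some relevant cell containing $F$.
Their number is universally bounded, since $\mathcal Y$ is $\eta$-separated.
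Each face of $F$ is cut by at least these hyperplanes, so the pieces form a $\Gamma$-invariant regular complex of convex cells.
By Step 2, every $\Pi_y$ that meets $F\cap\partial Q_J$ has been used.
Hence $W\setminus\Int U$ is a subcomplex of the quotient.
Its barycentric subdivision has a universally bounded number of simplices in each Voronoi cell, and this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:volume}
There is a constant $C$ such that every closed hyperbolic $4$-manifold $W$ satisfies
\[
\frac{3}{4\pi^2}\Vol(W)<g(W)\leq C\,\Vol(W).
\]
\end{theorem}
\begin{proof}
The Gauss--Bonnet formula gives $\Vol(W)=\frac{4\pi^2}{3}\chi(W)$, so the lower bound follows from \eqref{eq:lower}.
The group $\pi_1(W)$ is not free, so Lemmas~\ref{lem:triangulation} and \ref{lem:thick} give the upper bound with $C=26C_0$.
\end{proof}

\subsection{Examples}\label{subsec:examples}
A circle-valued Morse function on a closed $4$-manifold is \textit{perfect} if all its critical points have index $2$.
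Battista and Martelli \cite{BM} constructed a closed hyperbolic $4$-manifold with such a function.
A perfect function pulls back to every finite cover. After lifting it through a finite cover of the target circle, we may assume that its fibers are connected.

When there are no critical points, the next theorem follows from Koenig's trisections of mapping tori \cite{Koe}.

\begin{theorem}\label{thm:cyclic}
Suppose that a closed $4$-manifold $W$ has a circle-valued Morse function with connected fibers whose critical points all have index $2$. Let $W_n$ be the associated $n$-fold cyclic cover. Then $g(W_n)-\chi(W_n)$ is bounded independently of $n$.
\end{theorem}
\begin{proof}
The lower bound is given by \eqref{eq:lower}.
For the upper bound, put $\chi=\chi(W)$ and cut $W$ along a regular fiber $Y$.
We obtain $Y\times[0,1]$ with $\chi$ $2$-handles attached along a framed link $L\subset Y\times\{1\}$.
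The manifold $W$ is recovered by a gluing $\psi\colon Y_L\to Y$, where the subscript denotes surgery.

Choose a Heegaard splitting $Y=H\cup H'$ with $L$ contained in a spine of $H$.
Then $Y_L=H_L\cup H'$ is also a Heegaard splitting.
By the Reidemeister--Singer theorem, after stabilizing away from $L$ and isotoping $\psi$, we may assume that $\psi(H_L)=H$ and $\psi(H')=H'$.
Let $F=\partial H$, and let $h\geq1$ be its genus.

The cover $W_n$ consists of $Y\times[0,1]$, then $n$ successive batches of $2$-handles, and finally a product $Y\times I$ joining the top to the bottom.
Surgery along the first $j$ batches turns $H$ into another handlebody and leaves a collar of $F$ untouched.
The next batch is attached along part of a spine of this handlebody, so it can be isotoped onto a parallel copy of $F$ in that collar.
Thus all $n\chi$ attaching circles lie on parallel copies of $F$ in $H\times\{1\}$.
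Likewise, the final handlebody has a spine $G_1$ that is a bouquet with $h$ petals lying on a parallel copy of $F$ in the remaining collar.
The product $Y\times I$ identifies $G_1$ with a similar bouquet $G_0\subset H\times\{0\}$.

Now decompose $W_n$ into the following pieces:
\begin{itemize}
\item the $1$-handlebody $H\times[0,1]$;
\item the $n\chi$ $2$-handles above;
\item $h$ $2$-handles attached along $F\times[0,1]$, given by a complete system of meridian disks of $H'$;
\item $\Nbd(G_1)\times I$, which consists of one $1$-handle and $h$ $2$-handles;
\item the remainder, which is $(Y\setminus\Int\Nbd(G_1))\times I$ together with a $1$-handle $B^3\times[0,1]$, and so is a $1$-handlebody.
\end{itemize}
The surface $F$ is a Heegaard surface of $\partial(H\times[0,1])$.
The bouquets $G_0,G_1$ and the other $n\chi+h$ attaching circles can be placed on distinct parallel copies of it.
By Lemma~\ref{lem:layers}, they lie in a connected graph whose exterior is a handlebody of genus $4h+n\chi$.
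Slide the added arcs off the vertices of $G_0$ and $G_1$.

Attach the $1$-handle at these two vertices.
The petals of $G_0$ and $G_1$ join up, through $2h$ parallel strands, into the remaining $h$ attaching circles.
As in \cite{NO}, connect these strands by a tree in the belt sphere.
The complement of the tree in that sphere is a disk, so the exterior of the graph gains one $1$-handle.
Proposition~\ref{prop:tunnel} now gives
\[
g(W_n)\leq n\chi+4h+1=\chi(W_n)+4h+1.\qedhere
\]
\end{proof}

Chu and Tillmann \cite{CT} define the \textit{stable trisection genus} $g_\infty(W)$ as the infimum of $g(\widetilde W)/d$ over all covers $\widetilde W\to W$ of finite degree $d$.

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item If a closed hyperbolic $4$-manifold $W$ has a finite cover with a perfect circle-valued Morse function, then $g_\infty(W)=\chi(W)$.
\item For every $R>0$, the infimum of $g(W)/\Vol(W)$ over closed hyperbolic $4$-manifolds with injectivity radius at least $R$ is $3/4\pi^2$.
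\end{enumerate}
\end{corollary}
\begin{proof}
Every finite cover satisfies $g>\chi$ by \eqref{eq:lower}, so (1) follows from Theorem~\ref{thm:cyclic}.
For (2), the example of \cite{BM} has a finite cover with injectivity radius at least $R$, by residual finiteness. Apply (1) to this cover and use the Gauss--Bonnet formula.
\end{proof}

\begin{remark}
Chu and Tillmann proposed looking for stronger lower bounds on $g$ that use the hyperbolic geometry.
Corollary~\ref{cor:sharp} shows that the linear bound in terms of volume cannot be improved, even for large injectivity radius.
Theorem~\ref{thm:davis} shows that a closed hyperbolic $4$-manifold can attain equality in \eqref{eq:lower}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AIM} AimPL, \textit{Trisections and low-dimensional topology}, problem list, aimpl.org/trisections.
\bibitem{BM} L. Battista and B. Martelli, \textit{Hyperbolic $4$-manifolds with perfect circle-valued Morse functions}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2009.04997.
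\bibitem{BHRT} M. Bell, J. Hass, J. H. Rubinstein and S. Tillmann, \textit{Computing trisections of $4$-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018); arXiv:1711.02763.
\bibitem{BP} R. Benedetti and C. Petronio, \textit{Lectures on hyperbolic geometry}, Springer, 1992.
\bibitem{BB} M. Bestvina and N. Brady, \textit{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.
\bibitem{BGLM} M. Burger, T. Gelander, A. Lubotzky and S. Mozes, \textit{Counting hyperbolic manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 1161--1173.
\bibitem{CT} M. Chu and S. Tillmann, \textit{Reflections on trisection genus}, Rev. Roumaine Math. Pures Appl. \textbf{64} (2019); arXiv:1809.04801.
\bibitem{Cox} H. S. M. Coxeter, \textit{Regular polytopes}, 3rd ed., Dover, 1973.
\bibitem{Dav} M. W. Davis, \textit{A hyperbolic $4$-manifold}, Proc. Amer. Math. Soc. \textbf{93} (1985), 325--328.
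\bibitem{DKLR} N. M. Dunfield, M. Kegel, S. Y. Li and Q. Ren, \textit{Uncomputable trisection invariants of $4$-manifolds}, arXiv:2608.27811.
\bibitem{For} R. Forman, \textit{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.
\bibitem{GK} D. Gay and R. Kirby, \textit{Trisecting $4$-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.
\bibitem{Kle} F. Klein, \textit{Lectures on the icosahedron}, Dover, 1956.
\bibitem{KR} T. Kobayashi and Y. Rieck, \textit{A linear bound on the tetrahedral number of manifolds of bounded volume (after J{\o}rgensen and Thurston)}, Contemp. Math. \textbf{560} (2011), 27--42.
\bibitem{Koe} D. Koenig, \textit{Trisections of $3$-manifold bundles over $S^1$}, Algebr. Geom. Topol. \textbf{21} (2021).
\bibitem{LCM} P. Lambert-Cole and J. Meier, \textit{Bridge trisections in rational surfaces}, J. Topol. Anal. \textbf{14} (2022).
\bibitem{LM} F. Lin and B. Martelli, \textit{Adjunction inequalities and the Davis hyperbolic four-manifold}, arXiv:2503.08536.
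\bibitem{MZ17} J. Meier and A. Zupan, \textit{Genus-two trisections are standard}, Geom. Topol. \textbf{21} (2017), 1583--1630.
\bibitem{MZ18} J. Meier and A. Zupan, \textit{Bridge trisections of knotted surfaces in $4$-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10880--10886.
\bibitem{NO} H. Naoe and M. Ogawa, \textit{Shadow-complexity and trisection genus}, arXiv:2407.21265.
\bibitem{RT} J. G. Ratcliffe and S. T. Tschantz, \textit{On the Davis hyperbolic $4$-manifold}, Topology Appl. \textbf{111} (2001), 327--342.
\bibitem{ST} J. Spreer and S. Tillmann, \textit{The trisection genus of standard simply connected PL $4$-manifolds}, SoCG 2018, LIPIcs \textbf{99}, 71:1--71:13.
\bibitem{Wil} M. Williams, \textit{Trisections of flat surface bundles over surfaces}, PhD thesis, University of Nebraska, 2020.
\end{thebibliography}
\end{document}
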